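\documentclass{epl}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\kav}{\kappa_{\rm av}}

\title{Exact learning threshold for the joint extraction of many independent components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}\maketitle

\begin{abstract}
The maximization of skewness ($p=3$) or kurtosis ($p=4$) is analyzed when $K=\rho N$ independent components are extracted jointly from $P=\alpha N^{p/2}$ examples in $N$ dimensions. For sources with $p$-th cumulant $\pm\kappa$, the global maximizer is proved to jump from no learning to perfect learning at $\alpha_c=m(\rho)^p/\kappa$, where $m(\rho)$ is the mean singular value of the Marchenko--Pastur law. The limit $\rho\to0$ confirms the cavity prediction for a single component. Complete separation is easier, with $\alpha_c=(8/3\pi)^p/\kappa$.
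\end{abstract}

Independent component analysis (ICA) tries to undo an unknown linear mixing of independent sources. The classical method whitens the data and then looks for orthogonal directions along which an empirical cumulant is large \cite{Com94,Hyv01}. With too few examples this fails in a characteristic way, known as overlearning. The estimated sources consist of isolated spikes, because the weight vectors align with individual examples \cite{Sar03}.

Urbanczik \cite{Urb03} turned this picture into a learning curve for one weight vector and one non-Gaussian source. His non-rigorous cavity argument predicts a first order transition at $P=N^{p/2}/\kappa$. The rigorous results that I am aware of locate the transition only in order of magnitude. Auddy and Yuan \cite{Aud23} showed that maximizing the kurtosis of one projection works for $P\gg N^2$ and fails for $P\ll N^2$, and bounds on empirical moment tensors are known that are sharp up to constants \cite{Alg25}. For the maximization over all orthogonal matrices, Zhai et al.\ \cite{Zha20} proved that a number of examples of order $N^2\ln N$ suffices for Bernoulli--Gaussian sources.

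Here I determine the threshold exactly, for any number of weight vectors up to $N$. The extensive problem does not reduce to independent copies of the single vector one. Orthogonal weight vectors can all align perfectly with sources, but not with examples, since $\rho N$ examples are far from forming an orthonormal system. Overlearning is thus frustrated and the threshold drops. The main difficulty is to rule out the many intermediate states, in which the vectors select examples from the whole training set, share them, or divide themselves between examples and sources. A single inequality, derived from the mean of a random determinant, will exclude all of them.

To be precise, let the signal be $M\xi$, where $M$ is orthogonal and the $N$ sources $\xi_j$ are independent with zero mean and unit variance. By a rotation we may take $M=\mathbf 1$. (General $M$ and empirical whitening are treated at the end.) The sources may have different laws, and any number of them may be Gaussian. I assume that for each $k$ the moments $\E|\xi_j|^k$ are bounded uniformly in $j$ and $N$. Fix $p\in\{3,4\}$, let $\kappa_j$ be the $p$-th cumulant of $\xi_j$, and number the sources so that $|\kappa_1|\ge\dots\ge|\kappa_N|$. Given $P$ independent examples $\xi^\mu$, the empirical contrast of a unit vector $J$ is
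\[
c(J)=P^{-1}\sum_{\mu=1}^P(J^T\xi^\mu)^p-3\delta_{p,4}.
\]
For a $K$ by $N$ matrix $W$ with orthonormal rows $J_1,\dots,J_K$, write a bar for the average over the row index $i$, and set
\[
C(W)=\av{|c(J_i)|},\qquad R(W)=\av{\textstyle\sum_j|J_{ij}|^p}\in[0,1].
\]
Learning means maximizing $C$, and $R$ is the order parameter. Indeed, $\sum_j|J_{ij}|^p$ lies between $\max_j|J_{ij}|^p$ and $\max_j|J_{ij}|^{p-2}$. So $R\to1$ says that all but $o(K)$ rows converge to distinct sources, up to sign, while $R\to0$ says that all but $o(K)$ rows have vanishing overlap with every source.

In the thermodynamic limit $P/N^{p/2}\to\alpha\in(0,\infty)$, and $\rho=K/N$ converges to a value in $[0,1]$. Put $\kav=K^{-1}\sum_{j\le K}|\kappa_j|$ and $m=m(\rho)$, where
\[
m(r)=\frac4\pi\int_0^{\pi/2}\!\dd\theta\,\cos^2\theta\,\sqrt{1-r\sin^2\theta}
\]
decreases from $m(0)=1$ to $m(1)=8/(3\pi)$. Limits are in probability, and error terms are uniform in $J$ and $W$. I shall prove the following.

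{\em Let $W^*$ be any data dependent matrix with $C(W^*)\ge\max C-o(1)$. Then
\begin{align}
C(W^*)&=\kav+o(1), & R(W^*)&\to1 &&\text{if }\liminf\,(\alpha|\kappa_K|-m^p)>0,\label{good}\\
C(W^*)&=m^p/\alpha+o(1), & R(W^*)&\to0 &&\text{if }\limsup\,(\alpha|\kappa_1|-m^p)<0.\label{bad}
\end{align}
In particular, if $|\kappa_1|=|\kappa_K|=\kappa>0$, the learning curve is a step at $\alpha_c=m^p/\kappa$, and $\max C=\max\{\kappa,m^p/\alpha\}+o(1)$ for all $\alpha$. If all $\kappa_j\ge0$, the same holds with the absolute value omitted in $C$.}

We may assume that $|\xi_j|\le L=N^{1/30}$. To see this, condition on the event that all $NP$ entries are at most $L/2$ in modulus, which has probability tending to one. The entries stay independent. Restoring zero mean and unit variance then changes them, and the cumulants, by less than any power of $1/N$, and so changes $c(J)$ by $o(1)$. Boundedness lets us use Talagrand's inequality \cite{Tal95}: a convex $\ell$-Lipschitz function of the entries deviates from its mean by more than $s$ with probability at most $c_1\exp(-c_2s^2/(\ell L)^2)$, with universal constants. I also write $x^\mu=\xi^\mu/\sqrt N$, and $X$ for the $P$ by $N$ matrix with these rows. By Hoeffding's inequality,
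\begin{equation}
\max_{\mu,\nu}|{x^\mu}^Tx^\nu-\delta_{\mu\nu}|\to0,\qquad\max_{\mu,j}|x^\mu_j|\to0.\label{incoh}
\end{equation}

Our first task is to isolate the spikes, following the usual splitting into a bulk and a few large fields (see e.g.\ \cite{Ada10}). For a set $I$ of examples and a unit vector $z$, the function $|\sum_{\mu\in I}z_\mu\xi^\mu|$ is convex and $1$-Lipschitz, with mean at most $\sqrt N$. Apply Talagrand's inequality to all $I$, and to all $z$ in a $\frac12$-net of size $5^{|I|}$. With probability tending to one, the fields $h^\mu=J^T\xi^\mu$ then satisfy
\[
\sum_{\mu\in I}(h^\mu)^2\le8N+O(|I|L^2\ln N)
\]
for all $I$ and $J$. For $I=\{\mu:|h^\mu|>L^2\}$, the left side is at least $|I|L^4$, and hence
\begin{equation}
\sum_{\mu:\,|h^\mu|>L^2}(h^\mu)^2\le9N.\label{sparse}
\end{equation}
Now let $g(h)$ be the $p$-th power of $h$ clipped at $\pm L^2$, a $4L^6$-Lipschitz function. By symmetrization and the contraction principle \cite{Led91}, the empirical mean of $g(h^\mu)$ differs from its expectation by $O(L^6\sqrt{N/P})=o(1)$, uniformly in $J$. Hoeffding's inequality shows that this expectation is $\E(J^T\xi)^p+o(1)$, and $\E(J^T\xi)^p=3\delta_{p,4}+\sum_j\kappa_jJ_j^p$. Next fix $\eps\in(0,1)$ and put $I(J)=\{\mu:|J^Tx^\mu|>\eps\}$. By (\ref{sparse}), the fields with $L^2<|h^\mu|\le\eps\sqrt N$ contribute at most $9\eps^{p-2}N^{p/2}$ to $\sum_\mu|h^\mu|^p$, and the clipped values of all fields exceeding $L^2$ add up to $o(P)$. Therefore
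\begin{equation}
c(J)=\sum_j\kappa_jJ_j^p+\frac1\alpha\sum_{\mu\in I(J)}(J^Tx^\mu)^p+O(\eps)+o(1).\label{dec}
\end{equation}

So examples compete with the sources as if they had the cumulant $1/\alpha$. The large overlaps of row $i$ with either kind are measured by $u_i,v_i\ge0$, where
\[
u_i^2=\sum_{j:\,|J_{ij}|>\eps}J_{ij}^2\le1,\qquad v_i^2=\sum_{\mu\in I(J_i)}(J_i^Tx^\mu)^2\le9.
\]
Each of these sums has at most $9/\eps^2$ terms. The heart of the proof is that, simultaneously for all $W$,
\begin{equation}
\av{u_i^p+(v_i/m)^p}\le1+o(1).\label{key}
\end{equation}
If $\rho\to0$, this is immediate. By (\ref{incoh}), any bounded number of coordinate vectors and examples is asymptotically orthonormal, so $u_i^2+v_i^2\le1+o(1)$. Until (\ref{key}) is established, I thus assume that $\rho$ has a positive limit.

To exploit the orthogonality of the rows, choose bounded weights $a_i,\sigma_i\ge0$, which may depend on $W$ and the data. Let $A$ be the $K$ by $N$ matrix with entries $a_iJ_{ij}/u_i$ for $|J_{ij}|>\eps$. Let $B$ be the $K$ by $P$ matrix with entries $\sigma_iJ_i^Tx^\mu/v_i$ for $\mu\in I(J_i)$. All other entries are zero. Then
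\[
\sum_i(a_iu_i+\sigma_iv_i)={\rm tr}\,(A+BX)W^T\le\|A+BX\|_*,
\]
where $\|\cdot\|_*$ is the sum of the singular values. Rounding the entries of $A$ and $B$ towards zero, to multiples of $N^{-2}$, changes the trace by $o(1)$ and leaves row norms of at most $a_i$ and $\sigma_i$. Since the rows are sparse, only $e^{O(N\ln N)}$ rounded pairs $(A,B)$ can occur. For a fixed pair, $\|A+BX\|_*$ is convex in the entries $\xi^\mu_j$, with Lipschitz constant at most $\|B\|_F/\sqrt N=O(1)$. A deviation of order $K$ from the mean therefore has probability $\exp(-\Omega(N^2/L^2))$. By the union bound, all these norms are within $o(K)$ of their means. The freedom to select examples is thus irrelevant, and we may treat $A$ and $B$ as fixed.

For $Y=A+BX$ we now use
\begin{equation}
\|Y\|_*=\frac1\pi\int_0^\infty\!\dd t\,\ln\det(\mathbf 1+YY^T/t^2)\label{logdet}
\end{equation}
and compute the mean of the determinant. It is a sum of terms $t^{-2|S|}(\det Y_{S,T})^2$ over row sets $S$ and column sets $T$ of equal size. Multilinearity and the Cauchy--Binet formula give
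\[
\det Y_{S,T}=\sum_{D\subset T}\ \sum_{|I|=|T\setminus D|}\pm\det[A_{S,D},B_{S,I}]\,\det X_{I,T\setminus D}.
\]
The entries of $X$ are independent and centered. So distinct minors of $X$ are orthogonal, and a minor of order $k$ has mean square $k!/N^k$. Summing over $T\supset D$, with $d=|D|$ and $k=|I|$, yields
\begin{equation}
\E\det(\mathbf 1+YY^T/t^2)=\sum_{S,D,I:\,|S|=d+k}t^{-2(d+k)}\det[A_{S,D},B_{S,I}]^2\binom{N-d}{k}\frac{k!}{N^k}.\label{Edet}
\end{equation}
Take any $\delta\in(0,1]$ and set $z=1+k/(N\delta)$. From $\binom{N-d}{k}(z-1)^k\le z^{N-d}$ and $k!\le e\sqrt N(k/e)^k$ we get
\[
\binom{N-d}{k}\frac{k!}{N^k}\le e\sqrt N\,\delta^kz^{N-d}e^{-N\delta(z-1)}.
\]
Using Cauchy--Binet again, the terms in (\ref{Edet}) with a given $k$ sum to at most
\[
e\sqrt N\,z^Ne^{-N\delta(z-1)}\det\Big(\mathbf 1+\frac{AA^T}{t^2z}+\frac{\delta BB^T}{t^2}\Big).
\]
By Hadamard's inequality, the last determinant is at most the product of its diagonal entries. This disposes of any sharing of sources or examples between rows. Hence (\ref{Edet}) is at most $e\sqrt N(N+1)e^{K\Phi(t)}$, with
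\[
\Phi(t)=\max_{1\le z\le1/\delta}\Big\{\frac{\ln z-\delta(z-1)}{\rho}+\av{\ln\Big(1+\frac{a_i^2}{t^2z}+\frac{\sigma_i^2\delta}{t^2}\Big)}\Big\}\ge0.
\]
Larger $z$ could be omitted because both terms decrease for $z\ge1/\delta$.\footnote{Functionals of this type appear as deterministic equivalents of the mutual information of noncentered channels \cite{Hac07}. Only the elementary upper bound is needed here.} In (\ref{logdet}), use Jensen's inequality for $t\le\sqrt N$, and bound the integrand by $\|Y\|_F^2/t^2$ for $t>\sqrt N$. The errors add up to $O(\sqrt N\ln N)$, and we obtain
\begin{equation}
\av{a_iu_i+\sigma_iv_i}\le\frac1\pi\int_0^\infty\!\dd t\,\Phi(t)+o(1).\label{dual}
\end{equation}
This holds simultaneously for all $W$, all weights below a fixed constant, and all measurable functions $\delta=\delta(t)$.

A fixed $\delta(t)$ cannot be optimal both when the rows follow sources and when they follow examples. So I let each row contribute its own profile. For $r\in[0,1]$, let $y_r(t)\in(0,1)$ be the inverse of the decreasing function
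\[
t_r(y)=\frac1{m(r)}\sqrt{\frac{(1-ry)(1-y)}{y}},\qquad 0<y<1.
\]
Integrals over $t$ will be evaluated by substituting $y=\sin^2\theta$ in
\begin{equation}
\int_0^\infty\!\dd t\,f(y_r(t))=\int_0^1\!\dd y\,f'(y)\,t_r(y)\qquad(f(0)=0).\label{cake}
\end{equation}
In particular, all $t_r$ and $y_r$ have the same integral $\pi/2$. For $r<r'$ the ratio $t_r/t_{r'}$ increases with $y$. So $t_r-t_{r'}$ changes sign once, from negative to positive, and $y_r-y_{r'}$ changes sign once, from positive to negative. For nonincreasing $\phi$ and $r\le r'$, it follows that
\begin{equation}
\int_0^1\!\dd y\,\phi(y)(t_r-t_{r'})\le0,\qquad\int_0^\infty\!\dd t\,\phi(t)(y_r-y_{r'})\ge0.\label{order}
\end{equation}

We also need some facts about the elliptic integrals
\[
m_\pm(r)=\frac4\pi\int_0^{\pi/2}\!\dd\theta\,\sin^2\theta\,(1-r\sin^2\theta)^{\pm1/2}.
\]
Omitting the argument $r$, an integration by parts gives
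\begin{equation}
m-m_+=\frac4\pi\int_0^{\pi/2}\!\dd\theta\,\frac{r\sin^2\theta\cos^2\theta}{\sqrt{1-r\sin^2\theta}}=m_+-(1-r)m_-.\label{parts}
\end{equation}
Thus the continuous function $\lambda(r)=2m_+/m-1$ satisfies $\lambda(0)=1$ and $\lambda\ge0$, and it equals $(1-r)m_-/m$ for $r<1$. I claim that
\begin{equation}
\lambda\,(m\,m_-)^2=(1-r)\,m_-^3\,m\le1\qquad(r<1).\label{ell}
\end{equation}
To check this, write $m_-=\sum b_nr^n$ and $(1-r)^{-1/3}=\sum d_nr^n$. Then $b_0=d_0=1$ and
\[
b_1=\tfrac38=d_1+\tfrac1{24},\qquad b_2=\tfrac{15}{64}<\tfrac{17}{72}=d_2+\tfrac1{24}d_1,\qquad b_3=\tfrac{175}{1024}<\tfrac{14}{81}=d_3,
\]
while for $n\ge1$
\[
\frac{b_{n+1}}{b_n}=\frac{(n+\frac12)(n+\frac32)}{(n+1)(n+2)}\le\frac{n+\frac13}{n+1}=\frac{d_{n+1}}{d_n}.
\]
So $m_-\le(1+r/24)(1-r)^{-1/3}$. Further, $\sqrt{1-x}\le1-x/2$ gives $m(r)\le1-r/8$. Since $(1+r/24)^3(1-r/8)\le e^{r/8}e^{-r/8}$, the claim follows.

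Now assign a value $r_i\in[0,\rho]$ to each row, and take $\delta(t)=1-\rho\,\av{y_{r_i}(t)}$. Maximizing over $z$ separately for each row shows that $\Phi\le\av{F_i}$, where
\[
F_i(t)=\max_{1\le z\le1/\delta}\Big\{\frac{\ln z-z+1}{\rho}+y_{r_i}(z-1)+\ln\Big(1+\frac{a_i^2}{t^2z}+\frac{\sigma_i^2\delta}{t^2}\Big)\Big\}.
\]
From here on $m$ again means $m(\rho)$. Define an effective overlap $\omega_i\ge0$ by
\[
\omega_i^2=\max\Big\{u_i^2+v_i^2,\ \frac{v_i^2+u_i^2/\Lambda}{m^2}\Big\},\qquad\Lambda=e\,(1-\rho)^{(1-\rho)/\rho},
\]
with $\Lambda=e$ at $\rho=1$. I shall choose $r_i$ and bounded weights $a_i,\sigma_i$, depending only on $u_i$ and $v_i$, such that
\begin{equation}
\frac1\pi\int_0^\infty\!\dd t\,F_i(t)-a_iu_i-\sigma_iv_i\le\frac{1-\omega_i^4}{4},\label{row}
\end{equation}
whatever values in $[0,\rho]$ the other rows are assigned. There are three cases. In each, I drop the index $i$ and write $y=y_r(t)$.

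First, suppose that $\omega^4\le\lambda(\rho)$. Take $a=\sigma=0$ and $r=\rho$. Maximizing over all $z>0$ gives
\[
F\le G(y)=-y-\rho^{-1}\ln(1-\rho y).
\]
By (\ref{cake}) and (\ref{parts}), $\pi^{-1}\int\dd t\,G(y)=(1-\lambda(\rho))/4$, which proves (\ref{row}).

Second, suppose that $\omega^4>\lambda(\rho)$ and $\omega^2=u^2+v^2$. Take $(a,\sigma)=\omega^2(u,v)$, so that $au+\sigma v=\omega^4$ and $a^2+\sigma^2=\omega^6$. As $\delta\le1/z$ and $\ln z-z+1\le0$, we have
\[
F\le\max_{z\ge1}\big\{\ln(z+\omega^6/t^2)-(1-y)(z-1)\big\}.
\]
If $\omega\ge1$, choose $r=0$. Then $y=1/(1+t^2)$, the maximum is at $z=1$, and $\pi^{-1}\int\dd t\,F\le\omega^3\le\frac14+\frac34\omega^4$. If $\omega<1$, choose $r<\rho$ with $\lambda(r)=\omega^4$. The tangent bound $\ln x\le(1-y)x-1-\ln(1-y)$ gives
\[
F\le-y-\ln(1-y)+\omega^6(1-y)/t^2.
\]
Here $\int\dd t\,(1-y)/t^2=\int_0^1\dd y/t_r(y)$ by Fubini's theorem. So, by (\ref{cake}) and (\ref{ell}),
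\[
\frac1\pi\int_0^\infty\!\dd t\,F\le\frac{m_+(r)}{2m(r)}+\frac{\omega^6}2\,m(r)m_-(r)\le\frac{1+\lambda(r)}4+\frac{\omega^6}{2\sqrt{\lambda(r)}}=\frac14+\frac34\omega^4.
\]
Either way (\ref{row}) holds.

Third, suppose that $\omega^4>\lambda(\rho)$ and $\omega^2=(v^2+u^2/\Lambda)/m^2$. Take $r=\rho$ and $(a,\sigma)=\omega^2m^{-2}(u/\Lambda,v)$. Again $au+\sigma v=\omega^4$, and $s^2=\sigma^2+\Lambda a^2$ equals $\omega^6/m^2$. With $\delta_0=1-\rho y$ and $Z=\delta_0z$, the first two terms in $F$ add up to $G(y)+\ln\eta$, where $\eta=(Ze^{1-Z})^{1/\rho}$. For all $Z>0$ we have $\eta\le1$ and $\eta/Z\le\Lambda$. Using this, and then the concavity of the logarithm,
\[
F\le G(y)+\ln\Big(1+\frac{\sigma^2\delta+\Lambda a^2\delta_0}{t^2}\Big)\le G(y)+\ln\Big(1+\frac{s^2\delta_0}{t^2}\Big)+\frac{\sigma^2(\delta-\delta_0)}{t^2+s^2\delta_0}.
\]
The last term contains the influence of the other rows. Its denominator increases with $t$, and $\delta-\delta_0=-\rho(\av{y_{r_i}}-y_\rho)$. So its integral is nonpositive by (\ref{order}). Since $\delta_0/t^2=m^2y/(1-y)$, the remaining terms equal
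\[
G(y)-\ln(1-y)+\ln(1+\zeta y),\qquad\zeta=\omega^6-1>-1.
\]
By (\ref{cake}), the first two contribute $(1-\lambda(\rho))/4$ and $(3+\lambda(\rho))/4$ to $\pi^{-1}\int\dd t$, which sum to $1$. For the third, $\zeta/(1+\zeta y)$ is nonincreasing in $y$. So (\ref{order}) lets us replace $t_\rho$ by $t_1(y)=\frac{3\pi}8(1-y)/\sqrt y$, and
\[
\frac1\pi\int_0^\infty\!\dd t\,\ln(1+\zeta y)\le\frac1\pi\int_0^1\!\dd y\,\frac{\zeta\,t_1(y)}{1+\zeta y}=\frac34\Big[(1+\zeta)\int_0^1\!\frac{\dd x}{1+\zeta x^2}-1\Big].
\]
The last integral is at most $(1+\zeta)^{-1/3}$, because Bernoulli's inequality gives\footnote{In other variables, this is the classical bound $(\sin\theta/\theta)^3\ge\cos\theta$ and its hyperbolic version, due to Mitrinovi\'c--Adamovi\'c and to Lazarevi\'c \cite{Mit70}.}
\[
\frac{\dd}{\dd x}\,\frac{x}{(1+\zeta x^2)^{1/3}}=\frac{1+\zeta x^2/3}{(1+\zeta x^2)^{4/3}}\ge\frac1{1+\zeta x^2}.
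\]
Altogether $\pi^{-1}\int\dd t\,F\le1+\frac34(\omega^4-1)$, and (\ref{row}) is proved.

Averaging (\ref{row}) over the rows and comparing with (\ref{dual}), we find
\begin{equation}
\av{\omega_i^4}\le1+o(1).\label{omega}
\end{equation}
To return to $u$ and $v$, note that $m^2\ge64/(9\pi^2)>23/32$. Also $\Lambda m^2$ increases with $\rho$. Indeed, $\ln\Lambda=\sum_{n\ge1}\rho^n/(n(n+1))$ has derivative at least $\frac12$, whereas $-m'/m$ increases to the value $\frac14$ at $\rho=1$. Hence $\Lambda m^2\le64e/(9\pi^2)<2$. For $v>0$ and $x=mu/v$, this means
\[
\omega^2\ge(v/m)^2\max\{x^2+\tfrac{23}{32},\,1+\tfrac12x^2\}\ge(v/m)^2(1+x^3)^{2/3}.
\]
For $x\le\frac34$, the second inequality follows from $(1+x^3)^{2/3}\le1+\frac23x^3$. It extends to larger $x$ because $(1+x^3)^{2/3}-x^2$ is decreasing and is at most $\frac{23}{32}$ at $x=\frac34$. So $u^3+(v/m)^3\le\omega^3$, which is also clear for $v=0$, and consequently $u^4+(v/m)^4\le\omega^4$. Now (\ref{omega}) and Jensen's inequality give (\ref{key}) for both values of $p$.

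We can now derive the learning curve, for any limit of $\rho$. Let $V_i=\sum_{\mu\in I(J_i)}|J_i^Tx^\mu|^p$. Since $V_i\le v_i^p$ and $\sum_j|J_{ij}|^p\le u_i^p+\eps$, Eq.~(\ref{key}) implies
\begin{equation}
R+\av{V_i}/m^p\le1+\eps+o(1).\label{budget}
\end{equation}
The source term $K^{-1}\sum_j|\kappa_j|\sum_i|J_{ij}|^p$ is at most $|\kappa_1|R$. It is also at most $\kav-|\kappa_K|(1-R)$, because $\sum_i|J_{ij}|^p\le1$ for each $j$. Inserting these bounds and (\ref{budget}) into (\ref{dec}), and letting $\eps\to0$, we obtain for all $W$
\begin{equation}
C(W)\le\min\Big\{\kav-\Big(|\kappa_K|-\frac{m^p}\alpha\Big)(1-R),\ \ \frac{m^p}\alpha-\Big(\frac{m^p}\alpha-|\kappa_1|\Big)R\Big\}+o(1).\label{final}
\end{equation}

It remains to show that $\kav$ and $m^p/\alpha$ are both attained. For $\kav$, take the first $K$ coordinate vectors as rows. By (\ref{incoh}) they have no large fields, so (\ref{dec}) gives $C=\kav+o(1)$.

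For $m^p/\alpha$, let $Y$ consist of the first $K$ rows of $X$, and let $W$ be its polar factor, $YW^T=(YY^T)^{1/2}$. This is the square root measurement of quantum state discrimination, whose overlap with random states was found from the Marchenko--Pastur law in \cite{Mon07}. The overlaps $h_i=J_i^Tx^i$ are nonnegative, and $\av{h_i}=\|Y\|_*/K$. The entries of $Y$ are independent, have variance $1/N$ and are uniformly $o(1)$. So for a positive limit of $\rho$ the Marchenko--Pastur theorem applies \cite{Bai10}. It states that $K^{-1}{\rm tr}\,YY^T(t^2+YY^T)^{-1}$ approaches the solution $y\in(0,1)$ of $t^2y=(1-y)(1-\rho y)$, which is $y_\rho(t/m)$. The singular values have a bounded mean square, so their mean approaches $\frac2\pi\int\dd t\,y_\rho(t/m)=m$. For $\rho\to0$ the same follows from $\E\|YY^T-\mathbf 1\|_F^2=O(\rho K)$. Thus $\av{h_i^p}\ge m^p-o(1)$, and the terms $\mu=i$ already exhaust the bound (\ref{budget}). Hence $R$, and the contribution of all other examples to $\av{V_i}$, are $O(\eps)+o(1)$. By (\ref{dec}), $\av{c(J_i)}\ge m^p/\alpha-o(1)$.

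Comparing these two states with (\ref{final}) proves (\ref{good}), (\ref{bad}) and the formula for $\max C$. If all $\kappa_j\ge0$, both states attain their values without the absolute value in $C$, so the proof is complete.

It is not essential that the data come whitened. The argument for (\ref{dec}), applied to $|h|^p$ and $h^2$, shows that $P^{-1}\sum_\mu|J^T\xi^\mu|^p$ is bounded and that the empirical covariance $\Sigma$ of the sources tends to $\mathbf 1$ in operator norm. Their empirical mean $\xi_{\rm av}$ tends to zero. For any invertible $M$, empirical centering and whitening produce the examples $O\Sigma^{-1/2}(\xi^\mu-\xi_{\rm av})$ with some orthogonal $O$. By Minkowski's inequality, the contrast of $W$ on these examples is $C(WO)+o(1)$, and the result carries over.

For one weight vector and one non-Gaussian source, (\ref{incoh}) and (\ref{dec}) show that the maximum of $c(J)$ at overlap $r$ with the source is $\kappa_1r^p+(1-r^2)^{p/2}/\alpha+o(1)$. It is reached by aligning the rest of $J$ with one example. This proves the cavity formula of \cite{Urb03} for the cubic and quartic contrasts. For complete separation, $K=N$, the threshold is instead
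\[
\alpha_c=\frac1\kappa\Big(\frac8{3\pi}\Big)^p\approx\begin{cases}0.612/\kappa,&p=3,\\0.519/\kappa,&p=4.\end{cases}
\]
So between $\alpha_c$ and $1/\kappa$ the best single direction is unrelated to every source, and yet the best orthogonal matrix recovers almost all of them. The dictionary learning model of \cite{Zha20} has Bernoulli--Gaussian sources of density $\theta\in(0,1)$, for which $\kappa=3(1-\theta)/\theta$. For fixed $\theta$, the logarithm in their bound is therefore unnecessary, and $\ell^4$-norm maximization begins to succeed exactly at $P\sim(8/3\pi)^4\,\theta N^2/(3(1-\theta))$.

The result concerns the optimum of the contrast. It does not say whether an efficient algorithm finds it, and estimators which are not based on plain empirical cumulants can succeed with fewer examples \cite{Aud23}. For unequal cumulants, the range between (\ref{good}) and (\ref{bad}) is left open. Finally, kurtosis is a borderline case. At $r=1$, the logarithmic derivative of $r\,m(r)^p$ is $1-p/4$. For $p>4$ and $K=N$, aligning only a suitable fraction $r<1$ of the rows with examples thus violates (\ref{key}). The exponent in (\ref{omega}) cannot be raised, and contrasts of higher degree will require a different description of the overlearning state.

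\end{document}
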